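# Optimal fidelity of two-qubit Rydberg operations in systems with different intermediate states

Claude

*Autonomous unpublished manuscript*

**Abstract.** This work determines the smallest spontaneous-emission error of a CZ gate under two-photon Rydberg excitation. Let Γ and γ be the decay rates of the intermediate and Rydberg levels, let Ω be the available second-stage Rabi frequency, and put η = √(Γγ)/Ω. We prove that every protocol has infidelity at least 4η/(1+4η)², for any detunings, addressing, auxiliary levels and interaction strength. A closed-form gate with a switchable interaction has infidelity at most 4η(1+2γ/Γ), plus the decay during the interaction step. The optimum is therefore 4η to leading order. Every far-detuned global blockade pulse has an error of at least 4.2η, and the time-optimal gate at least 5.9η. A second gate, with a constant interaction, approaches 5.0η. In the adiabatic limit, inhomogeneous beams cause no coherent error in the optimal gate. All results are analytical and are applied to the 5P₁/₂ and 6P₃/₂ levels of ⁸⁷Rb.

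## I. Introduction

A universal quantum processor needs an accurate entangling operation. In neutral-atom arrays this operation relies on the interaction between Rydberg states [1,2]. In ⁸⁷Rb these states are usually reached with two photons, so a gate suffers both Rydberg decay and scattering from the intermediate level. The power of the second-stage laser limits how far the two can be reduced together.

In Ref. [3], excitation through 5P₁/₂ with local addressing (scheme A) was compared with excitation through 6P₃/₂ in an entanglement zone (scheme B). The Levine–Pichler gate [4] reached a fidelity of 0.937 in scheme B, limited mainly by thermal motion. Modeling of this gate indicated that the beam geometry matters more than the intermediate level. Here we ask what each level allows when the gate itself is optimized, and we begin with a review of related results.

In Refs. [5,6], the blockade gate was shortened by optimal control and shaped to favor the dark state. This led to a measured fidelity of 99.854(4)% [7], with the remaining error dominated by the two decay channels above. Pulses that suppress intensity and detuning errors were developed in Refs. [8].

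In Refs. [9,10], the Rydberg decay error was bounded in terms of the interaction strength. In Ref. [11], it was bounded for global blockade pulses in terms of the ground–Rydberg Rabi frequency. These bounds do not include the intermediate level.

Population transfer through a lossy level has been optimized for a single system [12,13]. Square-root trade-offs between two decay rates are known there and in cavity photon sources [13,14]. Dark-state excitation was proposed for Rydberg gates in Refs. [15], and a separately controlled interaction step in Refs. [16,17].

Thus, the ingredients of our gates are known. What is new, to our knowledge, is the exact limit for a two-photon entangling operation, a pulse that attains it, and a proof that far-detuned global blockade pulses cannot attain it.

## II. Theoretical Foundations

Each atom $j=1,2$ has finitely many stable, intermediate and Rydberg levels. The stable levels include the qubit states $|0\rangle$ and $|1\rangle$. The projectors on the intermediate and Rydberg levels are $P_j$ and $R_j$. With $\hbar=1$, the Hamiltonian is $H=H_1+H_2+\hat V$. Its terms are arbitrary integrable functions of time, subject to

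$$K_j\equiv R_jH_j(1-R_j)=K_jP_j,\qquad \|K_j\|\le\Omega/2,\qquad \hat V=R_1R_2\hat VR_1R_2 .\tag{1}$$

In words, the Rydberg levels are reached only from the intermediate ones, at a Rabi frequency of at most Ω, and only Rydberg atoms interact. First-stage fields, detunings, single-qubit rotations and microwave fields are unrestricted.

In the absence of emission the state obeys

$$\dot\psi=-\left[iH+\tfrac12(\Lambda_1+\Lambda_2)\right]\psi,\qquad \Lambda_j=\Gamma P_j+\gamma R_j .\tag{2}$$

Every emission is counted as a failure. If $U$ is the qubit block of the propagator of Eq. (2), the process fidelity is

$$F=\tfrac1{16}\left|\mathrm{Tr}(\mathrm{CZ}^\dagger U)\right|^2 ,\tag{3}$$

with known single-qubit phases removed. For a gate that is exact without decay, $1-F$ equals, to first order in the rates,

$$\varepsilon=\frac14\sum_{z}\int\langle\psi_z|\Lambda_1+\Lambda_2|\psi_z\rangle\,dt .\tag{4}$$

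Here $\psi_z$ are the decay-free trajectories of the four basis states. We use the notation

$$\eta=\frac{\sqrt{\Gamma\gamma}}{\Omega},\qquad q=\sqrt{\gamma/\Gamma},\qquad \kappa=q\Omega ,\tag{5}$$

and assume $\eta<1$ and $q\le1$. For rubidium, $\eta\sim10^{-4}$ and $q\sim10^{-2}$.

## III. Analytical Bounds

### A. Arbitrary protocols

We show that every protocol obeying Eq. (1) satisfies

$$1-F\ge\frac{4\eta}{(1+4\eta)^2}.\tag{6}$$

As in Refs. [10], the idea is to compare the growth of entanglement with the loss rate. We apply it only to the part of the state in which one chosen atom is not in a Rydberg level. The interaction does not act on this part.

Attach a reference qubit to each atom, and call the atom with its reference a side. Start with each atom maximally entangled with its own reference. The initial state is a product of the two sides. Then $F=|\langle\Phi|\psi(T)\rangle|^2$, where the ideal output $\Phi$ has Schmidt weights $(\frac12,\frac12)$ between the sides.

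Let $L_j=\int\langle\psi|\Lambda_j|\psi\rangle dt$, so that $L=L_1+L_2=1-\|\psi(T)\|^2$. Label the atoms so that $L_1\le L/2$. Put $Q=1-R_1$ and define

$$\sigma=\mathrm{Tr}_{\text{side 1}}\,Q|\psi\rangle\langle\psi|Q,\qquad D=2\lambda_{\max}(\sigma)-\mathrm{Tr}\,\sigma .\tag{7}$$

The function $D$ is absolutely continuous, and $D(0)=1$.

Fix a time $t$ at which $D$ and $\psi$ are differentiable. Let $|e\rangle$ be a leading eigenvector of $\sigma(t)$ and let $S=2|e\rangle\langle e|-1$. At all times $D(t')\ge\mathrm{Tr}\,S\sigma(t')$, with equality at $t'=t$. Hence $\dot D$ equals the derivative of $\langle\psi|QS|\psi\rangle$ at fixed $S$. Equation (2) gives four contributions.

1. The interaction contributes zero, because $Q\hat V=\hat VQ=0$.
2. $H_2$ contributes $i\,\mathrm{Tr}(\sigma[H_2,S])=0$, because $S$ commutes with $\sigma$.
3. Decay contributes $-\langle\Lambda_1QS\rangle-\mathrm{Tr}(\Lambda_2S\sigma)\ge-\langle\Lambda_1+\Lambda_2\rangle$, because $\Lambda_1QS\le\Lambda_1$ and $S\sigma\le\sigma$.
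4. $H_1$ contributes $i\langle(K_1-K_1^\dagger)S\rangle$. Since $S$ is a unitary on side 2, its modulus is at most

$$\Omega\|R_1\psi\|\,\|P_1\psi\|\le\frac{\gamma\|R_1\psi\|^2+\Gamma\|P_1\psi\|^2}{2\eta}=\frac{\langle\Lambda_1\rangle}{2\eta}.\tag{8}$$

Integration gives

$$D(T)\ge1-L-\frac{L}{4\eta}=1-\frac{L}{L_*}\equiv d,\qquad L_*=\frac{4\eta}{1+4\eta}.$$

If $d\le0$, then $1-F\ge L\ge L_*$, and Eq. (6) holds.

Otherwise, let $m=\mathrm{Tr}\,\sigma(T)\le1-L$. The two largest eigenvalues of $\sigma(T)$ satisfy $\lambda_1=(m+D)/2$ and $\lambda_2\le(m-D)/2$. Since $Q\Phi=\Phi$, von Neumann's trace inequality gives

$$F\le\frac{(\sqrt{\lambda_1}+\sqrt{\lambda_2})^2}{2}\le\frac{m+\sqrt{m^2-D^2}}2\le1-L-\frac{d^2}{4}.$$

Therefore $1-F\ge L_*(1-d)+d^2/4\ge L_*-L_*^2$, which is Eq. (6).

The same proof, without the reference qubits, applies to the preparation of a Bell state from a product of qubit states. It also covers several intermediate levels with widths $\Gamma_i$ and couplings $\Omega^{(i)}$. The Cauchy–Schwarz inequality then gives Eq. (8) with $\eta^{-2}=\sum_i(\Omega^{(i)})^2/(\gamma\Gamma_i)$.

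### B. Global blockade pulses

We now take the standard model of the gates in Refs. [3–7]. Both atoms see the same fields, $|0\rangle$ is uncoupled, the blockade is perfect, and the far-detuned level $|p\rangle$ is adiabatically eliminated. The Rabi frequencies $\Omega_1$ and $\Omega_2$, with $|\Omega_2|\le\Omega$, and both detunings may vary in time.

A single driven atom is in the state $g|1\rangle+a|r\rangle$. A driven pair is in the state $G|11\rangle+w(|1r\rangle+|r1\rangle)/\sqrt2$. In a frame without diagonal terms,

$$\dot g=-\bar ua,\qquad\dot a=ug,\qquad\dot G=-\sqrt2\,\bar uw,\qquad\dot w=\sqrt2\,uG .\tag{9}$$

Here $2|u|=\Omega_{\rm 2ph}=|\Omega_1\Omega_2/2\Delta|$, and Δ is the intermediate detuning. A CZ gate ends with $a=w=0$ and $G=-g^2$.

The eliminated amplitudes are the following, apart from phases and a common factor $2/|\Omega_2|$:

- $p_1=ug+ixa$ for $|p\rangle$;
- $p_2=\sqrt2uG+ixw$ for the symmetrized state $|p1\rangle$;
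- $uw$ for the symmetrized state $|pr\rangle$.

The real number $x$ has modulus $|\Omega_2^2/4\Delta|$. Equation (4) gives

$$\varepsilon\ge\frac14\int\Big(\gamma N+\frac{4\Gamma}{\Omega^2}M\Big)dt\ge\eta\int\sqrt{NM}\,dt,\tag{10}$$

where $N=2|a|^2+|w|^2$ and $M=2|p_1|^2+|p_2|^2+|uw|^2$.

Following Ref. [11], consider the overlap $f=\bar g^2G+\sqrt2\,\bar g\bar aw$ of the blockaded pair with a noninteracting pair. We also use its ground-state part $f_0=\bar g^2G$. Both change from $1$ to $-1$, and Eq. (9) gives

$$\dot f=-\sqrt2\,u\bar a^2w,\qquad\dot f_0=-\sqrt2\,\bar g(\bar ap_2+\bar p_1w).$$

We claim that

$$\sqrt{NM}\ge|\dot f_0|+\beta|\dot f|,\qquad\beta=1.1 .\tag{11}$$

The case $u=0$ is trivial, and by homogeneity we may take $|u|=1$. Put $s=|a|$, $c=|g|$, $y=|w|$ and $X^2=N(2|p_1|^2+|p_2|^2)$, so that $NM=X^2+Ny^2$. The Cauchy–Schwarz inequality gives

$$|\dot f_0|\le cX,\qquad X\ge\sqrt2\,|ap_2-wp_1|\ge2s|G|-\sqrt2\,yc .\tag{12}$$

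It is enough to prove $(cX+\sqrt2\beta s^2y)^2\le X^2+Ny^2$. This is clear if $sy=0$. Otherwise, division by $s^2y^2$ turns it into

$$(X/y-\sqrt2\beta c)^2\ge0.42-\rho^2,\qquad\rho=y/s .\tag{13}$$

Only $\rho^2<0.42$ needs attention. Using Eq. (12), $|G|\ge1-\rho^2s^2$ and $c\le1-s^2/2$, we find

$$X/y-\sqrt2\beta c\ge\frac2\rho-2.1\sqrt2+s^2(1.05\sqrt2-2\rho)\ge\frac2\rho-2.1\sqrt2 .$$

The last expression exceeds $\sqrt{0.42-\rho^2}$. Indeed, by the Cauchy–Schwarz inequality,

$$2.1\sqrt2\,\rho+\rho\sqrt{0.42-\rho^2}\le\sqrt{(8.82+\rho^2)\,0.42}<2 .$$

This proves Eqs. (13) and (11). Integrating Eq. (11), we obtain for every global blockade pulse

$$\varepsilon\ge2(1+\beta)\eta=4.2\,\eta .\tag{14}$$

A second bound holds when $\Omega_{\rm 2ph}$ is constant over the gate time $T$. Let $\mathbf r=(\sqrt2a,w)$ and $Y=\|\mathbf r\|=\sqrt N$. Then $M=\|\dot{\mathbf r}+ix\mathbf r\|^2+|uw|^2$, and minimization over $x$ gives

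$$M\ge\dot Y^2+|u|^2(4-N)-|\langle\mathbf r,\dot{\mathbf r}\rangle|^2/N .$$

Two applications of the Cauchy–Schwarz inequality give

$$|\langle\mathbf r,\dot{\mathbf r}\rangle|^2\le4|u|^2(N-2|a|^4-|w|^4)\le4|u|^2(N-N^2/3).$$

Hence $M\ge\dot Y^2+|u|^2N/3$. Since $Y$ vanishes at both ends, Wirtinger's inequality gives $\int\dot Y^2dt\ge(\pi/T)^2\int N\,dt$. The first inequality in Eq. (10) implies $\varepsilon\ge\eta(\int N\,dt\int M\,dt)^{1/2}$, so

$$\varepsilon\ge4\eta\,T_R\sqrt{\frac{\pi^2}{T^2}+\frac{\Omega_{\rm 2ph}^2}{12}},\qquad T_R=\frac14\int N\,dt .\tag{15}$$

Reference [11] proves that every exact CZ solution of Eq. (9) with peak Rabi frequency $\Omega_{\rm 2ph}$ has $\Omega_{\rm 2ph}T_R\ge2.9312$. The Levine–Pichler gate has $\Omega_{\rm 2ph}T=8.585$ [4], so its error exceeds $5.4\eta$. The time-optimal gate has $\Omega_{\rm 2ph}T=7.612$ [5], so its error exceeds $5.9\eta$.

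## IV. Protocol Description

### A. The optimal gate

The gate uses four levels per atom, with $|0\rangle$ uncoupled. It transfers $|1\rangle$ to $|r\rangle$ with the interaction off, changes the sign of $|rr\rangle$, and reverses the transfer.

The inequality in Eq. (8) is an equality when the intermediate and Rydberg amplitudes have the ratio $q$. We impose this ratio and solve for the first-stage field, as is done in the design of photon sources [14].

Both fields are resonant, and $\Omega_2=\Omega$. For the state $g|1\rangle-ip|p\rangle-r|r\rangle$, Eq. (2) reads

$$2\dot g=-\Omega_1p,\qquad2\dot p=\Omega_1g-\Omega r-\Gamma p,\qquad2\dot r=\Omega p-\gamma r .\tag{16}$$

For $t<0$ we apply

$$\Omega_1(t)=\frac{(1-\eta)\,\Omega}{r_0\sqrt{e^{-\nu t}-1}},\qquad\nu=(1-\eta)\kappa,\qquad r_0^{-2}=q^2+\frac{1+\eta}{1-\eta}.\tag{17}$$

Substitution, with $\gamma=\eta\kappa$ and $\Gamma q=\eta\Omega$, shows that the exact solution starting from $|1\rangle$ is

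$$g=\sqrt{1-e^{\nu t}},\qquad r=r_0e^{\nu t/2},\qquad p=qr .$$

At $t=0$ the level $|1\rangle$ is empty, and $\Omega_1$ is switched off. The ratio $\varrho=p/r$ then obeys $2\dot\varrho=-\Omega(1+\varrho^2)-(\Gamma-\gamma)\varrho$. It falls from $q$ to zero within a time $2q/\Omega$, and at that moment $\Omega_2$ is switched off. In this interval $p^2+r^2$ decays at a relative rate of at most $2\gamma$. The surviving state is exactly $|r\rangle$, and its population is

$$\mathcal T\ge(1+q^2)\,r_0^2\,e^{-4\eta q^2}\ge\frac{1-\eta}{1+\eta}\,e^{-4\eta q^2}\ge1-2\eta-4\eta q^2 .$$

Next, $\hat V=V(t)|rr\rangle\langle rr|$ acts for a time $t_V$, with $\int V\,dt=\pi$. Finally, the optical pulses are played backward. The single-atom generator is a complex symmetric matrix in the basis $|1\rangle,|p\rangle,|r\rangle$, so the reversed sequence has the transposed propagator. Therefore

$$U=\mathrm{diag}(1,\zeta,\zeta,-\zeta^2),\qquad\zeta=\mathcal Te^{-\gamma t_V/2}.$$

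Equation (3) gives $F=[(1+\zeta)/2]^4\ge1-2(1-\zeta)$, so

$$1-F\le4\eta\,(1+2\gamma/\Gamma)+\gamma t_V .\tag{18}$$

No adiabatic or perturbative approximation enters Eq. (18). The pulse (17) has finite area. Cutting its tail and clipping its peak changes the propagator by no more than the total area removed. Bounded pulses of finite duration therefore come arbitrarily close to Eq. (18).

### B. Inhomogeneous beams and moving atoms

The rest of this section concerns the error (4) in the limit $q\to0$. With $\tau=\kappa t/2$, the decay-free equation becomes $iq\psi'=(h+qW)\psi$. Here $h$ contains the optical couplings and Δ in units of $\Omega/2$. The term $W$ contains the small level shifts in units of $\kappa/2$.

We use the adiabatic expansion [18] in the following form. Let $h$ and $W$ be smooth and constant near both ends. Let $h$ have a simple zero eigenvalue with a real unit eigenvector $\phi$, which is also an eigenvector of $W$ at both ends. Then the solution starting at $\phi$ is, uniformly in time,

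$$\psi=e^{-i\chi}[\phi+q\phi_1+O(q^2)],\qquad\chi'=\langle\phi|W|\phi\rangle,\qquad h\phi_1=i\phi'+(\chi'-W)\phi .\tag{19}$$

The final leakage out of $\phi$ is smaller than any power of $q$. For a dark state $\phi$, the emission probability is, to leading order,

$$2\eta\int\sum_j\left(\|R_j\phi\|^2+\|P_j\phi_1\|^2\right)d\tau .\tag{20}$$

For one atom, choose the sign of the first-stage field so that $\Omega_1/\Omega_2=-s/c$, with $s^2+c^2=1$. Then $\phi=c|1\rangle+s|r\rangle$. Equation (17) and its mirror image reduce to $s=e^{-|\tau|}$.

To obtain bounded fields, stop the growth of $|\Omega_1|$ at $J\Omega$ and ramp $\Omega_2$ to zero over an interval $\Delta\tau=J^{-2}$. On this interval the $|p\rangle$ component of $\phi_1$ is $O(1)$, so it adds only $O(\eta J^{-2})$ to Eq. (20). The tails and corners can be smoothed at arbitrarily small cost.

Now let an atom see the fields $\alpha\Omega_1$ and $\mu\Omega_2$, where $\alpha,\mu>0$ are unknown constants set by its position in the beams. The dark state still connects $|1\rangle$ to $|r\rangle$ and has zero energy. There is thus no light-shift phase, and the coherent error is smaller than any power of $q$.

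With $\ell=\alpha/\mu$ and $n=e^{-2|\tau|}$, the Rydberg population becomes $\tilde s^2=\ell^2n/[1+(\ell^2-1)n]$. The $|r\rangle$ component of Eq. (19) gives $\langle p|\phi_1\rangle=i\tilde s'/\mu$. The atom starts in $|1\rangle$ for half of the inputs, so its contribution to $\varepsilon$ is

$$\varepsilon_j=\eta\int_0^1\left[\frac{\ell^2}{1+(\ell^2-1)n}+\frac{\ell^2/\mu^2}{[1+(\ell^2-1)n]^3}\right]dn=\eta\left[\frac{\ell^2\ln\ell^2}{\ell^2-1}+\frac1{2\alpha^2}+\frac1{2\mu^2}\right].\tag{21}$$

For $\alpha=\mu=1$ this equals $2\eta$, in agreement with Eq. (18).

A Doppler shift $k_{\rm eff}v_j\ll\kappa$ enters through $W$. By Eq. (19), it adds the phase $\varphi_j=k_{\rm eff}v_j(2/\kappa+t_V)$ to $|1\rangle$. These phases multiply $F$ by $\prod_j\cos^2(\varphi_j/2)$. The leading thermal error is therefore

$$\varepsilon_D=\tfrac12\,k_{\rm eff}^2v_{\rm rms}^2\,(2/\kappa+t_V)^2 .\tag{22}$$

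### C. A gate with a constant interaction

Let the interaction now be a constant shift $V=\mathcal V\kappa/2$ of $|rr\rangle$. Take $\Omega_2=\Omega$ and a smooth, compactly supported profile $0\le s(\tau)<1$. Put $n=s^2$ and shift $|r\rangle$ by the two-photon detuning $-Vn/2$.

Give $|p\rangle$ a fixed energy $\Delta=\tilde\Delta\Omega/2\ne0$, in the spirit of Rao and Mølmer [15]. The two nonzero single-atom eigenvalues of $h$ sum to $\tilde\Delta$. Hence $\phi\otimes\phi$ is the only two-atom null vector, and Eq. (19) applies. The conditional phase is $\mathcal V\int n^2d\tau+O(q)$, and we choose $\mathcal V$ to make it π.

For one atom, Eq. (19) gives $\pi_1\equiv\langle p|\phi_1\rangle=is'+\mathcal Vs^3c^2/2$. For the pair, the first-order correction is $\phi_1\otimes\phi+\phi\otimes\phi_1+\xi$, where ξ is symmetric and

$$h\xi=\mathcal V(s^4\phi\otimes\phi-s^2|rr\rangle).$$

The $|rr\rangle$, $|1r\rangle$ and $|pp\rangle$ components of this equation give, in turn,

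$$\xi_{pr}=-\tfrac12\mathcal Vs^2(1-s^4),\qquad\xi_{p1}=-\tfrac12\mathcal Vs^3c^3,\qquad\xi_{pp}=\frac{\mathcal Vs^2c^2}{2\tilde\Delta}.$$

Averaging Eq. (20) over the four inputs, we obtain

$$\begin{aligned}\frac\varepsilon\eta&=\int\left[2n+|\pi_1|^2+|s\pi_1+\xi_{pr}|^2+|c\pi_1+\xi_{p1}|^2+\xi_{pp}^2\right]d\tau\\&=\int\left[2s^2+2s'^2+\frac{\mathcal V^2}{4}n^2(1-n)^2\left(1+n+\tilde\Delta^{-2}\right)\right]d\tau .\end{aligned}\tag{23}$$

This functional and the phase condition are continuous in the Sobolev norm $H^1$. We may therefore evaluate them on $s=\mathrm{sech}\,b\tau$, which is a limit of admissible profiles. Then $\int n^2d\tau=4/(3b)$, so $\mathcal V=3\pi b/4$. The integrals of $s^2$, $s'^2$, $n^2(1-n)^2(1+n)$ and $n^2(1-n)^2$ are $2/b$, $2b/3$, $52/(315b)$ and $4/(35b)$, respectively. Minimizing over $b$ gives

$$\varepsilon=4\eta\left[\frac43+\frac{13\pi^2}{560}+\frac{9\pi^2\Omega^2}{2240\,\Delta^2}\right]^{1/2}.\tag{24}$$

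This is below $5.1\eta$ for $|\Delta|\ge\Omega$. It tends to $5.00\eta$ at large Δ, with $b\approx1.6$ and $V\approx1.9\kappa$. The limit $q\to0$ is taken first, and we have not evaluated the corrections at finite $q$.

## V. Results

The model allows $t_V\to0$, so Eqs. (6) and (18) give the main result:

$$\boxed{\ \frac{4\eta}{(1+4\eta)^2}\ \le\ \inf\,(1-F)\ \le\ 4\eta\left(1+\frac{2\gamma}{\Gamma}\right),\qquad\eta=\frac{\sqrt{\Gamma\gamma}}{\Omega}\ }\tag{25}$$

The infimum runs over all protocols obeying Eq. (1). For the parameters used below, the two sides differ by less than 0.3%. Table I compares the gates at equal second-stage intensity.

**Table I.** Leading spontaneous-emission error. The blockade entries hold for any choice of fields and detunings within the model of Sec. III B.

| Gate | ε/η |
|---|---|
| Time-optimal [5] | > 5.9 |
| Levine–Pichler [4], used in Ref. [3] | > 5.4 |
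| Any global blockade pulse, including the smooth-amplitude type [6,7] | ≥ 4.2 |
| Constant interaction, Sec. IV C | 5.0 |
| Switchable interaction, Sec. IV A | 4 (optimal) |

Equation (25) also ranks the intermediate levels. The lifetimes of 5P₁/₂ and 6P₃/₂ are 27.75 ns and 112 ns [3]. For the same Rydberg level,

$$\eta_A/\eta_B=2.0\,\Omega_B/\Omega_A .$$

The fourfold narrower line of 6P₃/₂ therefore halves the optimal error at equal Ω.

By comparison, beam inhomogeneity has a weak effect on the optimal gate. According to Eq. (21), a 20% drop in the second-stage field at one atom raises its contribution from $2\eta$ to $2.52\eta$. The strong sensitivity to the beam profile found in Ref. [3] is thus a property of the gate used there.

Table II gives estimates at the temperature of that experiment.

**Table II.** Estimates from Eqs. (18) and (22). We assume Ω/2π = 300 MHz, 1/γ = 170 μs and $t_V$ = 10 ns. The wavelengths and $v_{\rm rms}$ = 8 cm/s (70 μK) are from Ref. [3]. The beams are taken to be counterpropagating.

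| | 5P₁/₂ | 6P₃/₂ |
|---|---|---|
| 2/κ | 83 ns | 41 ns |
| 4η | 9.8×10⁻⁴ | 4.9×10⁻⁴ |
| $\gamma t_V$ | 0.6×10⁻⁴ | 0.6×10⁻⁴ |
| $\varepsilon_D$ | 7.9×10⁻⁴ | 6.5×10⁻⁴ |
| Sum | 1.8×10⁻³ | 1.2×10⁻³ |

For scale, Ref. [3] measured an error of 6.3×10⁻² and calculated 7.3×10⁻³ at zero temperature. Table II is a model estimate and is not a complete error budget. It omits laser noise, the hyperfine structure of $|p\rangle$ and off-resonant excitation of $|0\rangle$. It also requires that the resonant first-stage light miss idle atoms.

The table further assumes an exact interaction phase. A phase produced by a simple energy shift is sensitive to the interatomic distance, and this would be a serious error at 70 μK for both of our gates. The gate of Sec. IV A can instead use any operation that changes the sign of $|rr\rangle$, such as the distance-insensitive double passage through a Förster resonance [16]. This needs suitable Rydberg levels, and its duration then enters as $t_V$.

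## VI. Conclusion

The smallest spontaneous-emission error of a two-photon Rydberg CZ gate is $4\sqrt{\Gamma\gamma}/\Omega$ to leading order. The lower bound holds for arbitrary local control and any Rydberg interaction. The limit is attained, with a switchable interaction, by a resonant pulse that keeps the intermediate and Rydberg loss rates equal throughout the transfer.

At the same second-stage intensity, this gate has a smaller error than every far-detuned global blockade pulse. Its error is at least 32% below that of the time-optimal gate. In the adiabatic limit the beam profile changes only the coefficient of η, which is favorable for local addressing.

These conclusions are theoretical and await an experimental test. Two constants also remain unknown. For one Rydberg level with a constant interaction, the optimal coefficient lies between 4 and 5. For global blockade pulses it is at least 4.2.
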